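\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\F}{\mathtt F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\title[Vortex Sheets in Elastodynamics: A Short Proof]
{A Short Proof of the Linear Stability of Variable-Coefficient Vortex Sheets in 2D Elastodynamics}
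\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the energy estimate of Chen, Hu and Wang for compressible elastic vortex sheets in two dimensions, linearized about a non-constant state. The front and the boundary pressure are kept as unknowns. Each side of the sheet supplies one scalar relation between them, through an explicit left null vector that is regular at the poles of the system. The estimate then follows by inverting a $2\times2$ matrix. The argument needs no general theory of Kreiss symmetrizers, no triangularization of the system, and no weight that vanishes at the roots of the Lopatinskii determinant. It also removes three of the four exceptional velocities from the subsonic stability condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns vortex sheets for the two-dimensional equations of isentropic elastodynamics,
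\begin{equation}\label{system}
\begin{cases}
\rho_t+\operatorname{div}(\rho\bu)=0,\\
\bu_t+\bu\cdot\nabla\bu+\rho^{-1}c^2\nabla\rho-\sum_{j=1}^2\F_j\cdot\nabla\F_j=0,\\
(\F_j)_t+\bu\cdot\nabla\F_j-\F_j\cdot\nabla\bu=0,\qquad j=1,2.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu=(v,u)$ and the columns $\F_j=(F_{1j},F_{2j})$ of the deformation gradient. The sound speed $c=\sqrt{p'(\rho)}$ is smooth and positive.

Chen, Hu and Wang determined the stable rectilinear sheets in \cite{CHW17}. In \cite{CHW} they stated an energy estimate, with loss of one derivative, for the linearization about nearby non-constant states. It is the starting point of the nonlinear theory \cite{CHWWY}, and our purpose is to prove it more simply.

The boundary is characteristic and the Lopatinskii determinant has roots. For the Euler equations, Coulombel and Secchi \cite{CS}, following Coulombel \cite{C}, combined Kreiss symmetrizers \cite{Kreiss} with a weight that vanishes along the bicharacteristics issuing from the roots. With elasticity the roots may meet the poles, that is, the frequencies at which the characteristic components cannot be eliminated. The method of \cite{CHW}, also used in three dimensions in \cite{CHuWY}, is to triangularize the para-linearized system near three families of frequencies and to estimate its components with several weighted symmetrizers. Kreiss symmetrizers handle the remaining frequencies, and the cut-off errors are absorbed by comparing the weights of the different regions.

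Our proof starts from the observation that only the $L^2$ norm of one pair $y$ has to be estimated: a derivative of the front, and the pressure on the boundary. On each side of the sheet the outgoing acoustic mode is a combination of the pressure and the normal velocity, and its trace is, up to a scalar factor, a linear form $my$. The two forms are the rows of a matrix $M$ whose determinant has only the acoustic roots. The additional roots in \cite{CHW}, which always sit at poles, do not occur. We prove two things about each side separately.
\begin{enumerate}
\item[(a)] At all frequencies, $my$ is small compared with $y$, up to the data.
\item[(b)] Near the roots, $my$ is one derivative smoother than $y$, up to the data.
\end{enumerate}
Statement (a) controls $y$ away from the roots, and (b) controls it near them. In (a) nothing is differentiated, so cut-off errors are harmless. The glancing frequencies are dealt with by slightly lowering the tangential wave speed in the definition of the mode, which moves the branch point out of the way.

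Several ingredients come from earlier work. The para-linearization and the use of G\r{a}rding's inequality at a simple root are from \cite{C,CS}. Isolating the outgoing mode, and using its extra regularity together with a half-derivative gain near the poles, is the idea of \cite{CHW17,CHW}. Morando, Secchi and Trebeschi \cite{MST} used the front and the pressure as unknowns for the Euler equations with constant coefficients. Lemma \ref{rough} is an explicit variant of the classical boundary estimates for the wave equation \cite{Kreiss,Sak}. Lemma \ref{hyp} combines a correction of order $-1$, as in \cite{Taylor,CS}, with H\"ormander's positive commutator argument \cite{Hor}. The cancellation of fluxes in Section \ref{zero} is in the spirit of Trakhinin's secondary symmetrization \cite{Tra}. The only outside results used to prove the theorem are the rules of para-differential calculus listed in Section \ref{calc}.

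Section \ref{pre} states the theorem, and Section \ref{red} reduces it to a bound for $y$. Section \ref{micro} introduces the modes and locates the roots. Statements (a) and (b) are proved in Section \ref{cases} and combined in Section \ref{proof}. An appendix, not needed for the proof, explains the role of the compact support.

\section{Preliminaries and Main Result}\label{pre}

We recall the linear problem of \cite{CHW}. After the sheet is flattened, its two sides $r$ and $l$ both occupy $\Omega=\{(t,x_1,x_2):x_2>0\}$. The background consists of states $U^{r,l}=(\rho,\bu,\F_1,\F_2)^{r,l}$ and changes of variables $\Phi^{r,l}$. They are close to the constant state
\[
\bar U^{r,l}=(\bar\rho,\pm\bar v,0,\pm\bar F_{11},0,\pm\bar F_{12},0),\qquad \bar\Phi^{r,l}=\pm x_2,
\]
in the sense that
\begin{equation}\label{small}
\|U^{r,l}-\bar U^{r,l}\|_{W^{2,\infty}(\Omega)}+\|\Phi^{r,l}-\bar\Phi^{r,l}\|_{W^{3,\infty}(\Omega)}\le K.
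\end{equation}
On each side the eikonal equations hold, and the two sides match on the boundary:
\begin{equation}\label{eik}
\p_t\Phi+v\p_1\Phi=u,\quad F_{1j}\p_1\Phi=F_{2j}\ \text{ in }\Omega;\qquad
\Phi^r=\Phi^l=:\varphi,\quad\rho^r=\rho^l\ \text{ at }x_2=0.
\end{equation}

Put $D=\p_t+v\p_1$ and $\nabla^\Phi=(\p_1^\Phi,\p_2^\Phi)=\big(\p_1-\frac{\p_1\Phi}{\p_2\Phi}\p_2,\frac1{\p_2\Phi}\p_2\big)$. By \eqref{eik}, the linearized operator acting on the good unknown $\dot V=(\dot\rho,\dot\bu,\dot\F_1,\dot\F_2)$ is, on each side,
\begin{equation}\label{Lprime}
L'\dot V=\begin{pmatrix}
D\dot\rho+\rho\,\nabla^\Phi\cdot\dot\bu\\
D\dot\bu+\rho^{-1}c^2\nabla^\Phi\dot\rho-\sum_jF_{1j}\p_1\dot\F_j\\
(D\dot\F_j-F_{1j}\p_1\dot\bu)_{j=1,2}
\end{pmatrix}+\sum_{i=1}^2[dA_i(U)\dot V]\,\p_i^\Phi U,
\end{equation}
where $\p_tU+A_1(U)\p_1U+A_2(U)\p_2U=0$ is the matrix form of \eqref{system}. Let $\psi$ be the perturbation of the front and $\mathbf N=(-\p_1\varphi,1)$. Up to a constant invertible recombination of its seven rows, the boundary operator is
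\begin{equation}\label{Bprime}
B'(\dot V,\psi)=\big(\dot\rho^r-\dot\rho^l,\ \ D^{r,l}\psi-\dot\bu^{r,l}\cdot\mathbf N,\ \ F_{1j}^{r,l}\p_1\psi-\dot\F_j^{r,l}\cdot\mathbf N\big)+\check b\,\psi .
\end{equation}
Here $\check b$ is the value of the bracket at $\dot V=\p_2^\Phi U$, $\psi=0$. Of the zeroth order terms in \eqref{Lprime} and \eqref{Bprime} we use only that their coefficients are bounded in $W^{1,\infty}$. The normal part of the unknown is $\dot V^{\rm n}=(\dot\rho,\dot\bu\cdot\mathbf N,\dot\F_1\cdot\mathbf N,\dot\F_2\cdot\mathbf N)^{r,l}$.

Let $\xi=(\delta,\eta)$ be dual to $x=(t,x_1)$. For $\gamma\ge1$ set $\tau=\gamma+i\delta$ and $\Lambda=(\gamma^2+|\xi|^2)^{1/2}$. A function of $(\gamma,\xi)$ also denotes the corresponding Fourier multiplier. We write
\[
\|w\|_s=\|\Lambda^sw\|_{L^2(\R^2)},\qquad \nn w_s^2=\int_0^\infty\|w(\cdot,x_2)\|_s^2\,dx_2,
\]
and omit the index $s=0$. The norms of $H^s_\gamma(\R^2)$ and $L^2(H^s_\gamma)$ are these norms applied to $e^{-\gamma t}w$, and $H^2_\gamma(\Omega)=e^{\gamma t}H^2(\Omega)$. Finally, $\bar c=c(\bar\rho)$ and $\bar F^2=\bar F_{11}^2+\bar F_{12}^2$.

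\begin{Theorem}\label{main}
Assume that either
\[
{\rm(i)}\quad \bar v^2>2\bar c^2+\bar F^2,\qquad\text{or}\qquad
{\rm(ii)}\quad \bar v^2<\bar F^2\ \text{ and }\ \bar v^2\ne\frac{\bar F^2(2\bar c^2+\bar F^2)}{4(\bar F^2+\bar c^2)}.
\]
There is $K_0>0$, depending only on the constant state and the pressure law, with the following property. Let the background satisfy \eqref{small} and \eqref{eik} with $K\le K_0$. In case {\rm(i)}, let it equal the constant state for $x_2\ge R$, where $KR\le K_0$. Then there are $C_0$ and $\gamma_0$ such that, for $\gamma\ge\gamma_0$, $\dot V\in H^2_\gamma(\Omega)$ and $\psi\in H^2_\gamma(\R^2)$,
\begin{equation}\label{est}
\gamma\nn{\dot V}^2_{L^2(H^0_\gamma)}+\|\dot V^{\rm n}|_{x_2=0}\|^2_{L^2_\gamma}+\|\psi\|^2_{H^1_\gamma}
\le C_0\Big(\frac1{\gamma^3}\nn{L'\dot V}^2_{L^2(H^1_\gamma)}+\frac1{\gamma^2}\|B'(\dot V,\psi)\|^2_{H^1_\gamma}\Big).
\end{equation}
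\end{Theorem}

\begin{Remark}
Theorem 2.1 of \cite{CHW} is the estimate \eqref{est} for compactly supported perturbations with $K$ small enough, and with three more values of $\bar v^2$ excluded in (ii). It does not specify what the threshold for $K$ depends on. Here the support plays no role in case (ii), and enters only through $R$ in case (i). Proposition \ref{counter} shows that in case (i) no threshold independent of the support is possible in general.
\end{Remark}

\section{Reduction of the System}\label{red}

\subsection{Para-differential calculus}\label{calc}
A symbol $a(x,\xi,\gamma)$ belongs to $\Gamma^m_k$ if $\|\p_\xi^\alpha a\|_{W^{k,\infty}_x}\le C_\alpha\Lambda^{m-|\alpha|}$ for all $\alpha$. An operator has order $m$ if it is bounded from $\|\cdot\|_{s+m}$ to $\|\cdot\|_s$ for all $s$, uniformly in $\gamma$. The para-differential operators $T_a$ with parameter $\gamma$ have the following properties; see \cite[Appendix B]{CS} or \cite[Appendix C]{BS}.
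\begin{enumerate}
\item[(P1)] If $a\in\Gamma^m_0$, then $T_a$ has order $m$, with norms controlled by finitely many $C_\alpha$. If $b$ is independent of $x$, then $T_b=b$ and $T_aT_b=T_{ab}$.
\item[(P2)] If $a\in\Gamma^m_1$ and $b\in\Gamma^n_1$, then $T_a^*-T_{a^*}$ has order $m-1$ and $T_aT_b-T_{ab}$ has order $m+n-1$. If $a\in\Gamma^m_2$ and $b\in\Gamma^n_2$, then $T_aT_b-T_{ab-i\p_\xi a\cdot\p_xb}$ has order $m+n-2$.
\item[(P3)] If $a\in\Gamma^{2m}_1$ and $\Re a\ge c_0\Lambda^{2m}$, then $\Re\langle T_aw,w\rangle\ge\frac{c_0}2\|w\|_m^2$ for large $\gamma$.
\item[(P4)] If $a=a(x)$, then $\|(a-T_a)w\|_1\le C\|a\|_{W^{1,\infty}}\|w\|$, and $\|(a-T_a)Zw\|_1\le C\|a\|_{W^{2,\infty}}\|w\|$ for $Z=\gamma,\p_t,\p_1$.
\end{enumerate}
In $\Omega$ the variable $x_2$ is a parameter, and $[\p_2,T_a]=T_{\p_2a}$. From now on $\gamma$ is large, and $\lesssim$ hides constants independent of $\gamma$, $\dot V$ and $\psi$. We write $O_s(\alpha)$ for a term with $\|\cdot\|_s\lesssim\alpha$. A bar marks the value at the constant state, and a star marks the complex conjugate or adjoint.

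Suppose that $a\in\Gamma^1_1$ is scalar and $\Re a=\gamma e$ with $e\in\Gamma^0_1$. By (P2),
\begin{equation}\label{real}
\Re\langle T_aw,w\rangle=\gamma\Re\langle T_ew,w\rangle+O(\|w\|^2).
\end{equation}
We call $a$ \emph{dissipative} if moreover $e\ge c_0>0$. In that case (P3) gives
\begin{equation}\label{diss}
\Re\langle T_aw,w\rangle\gtrsim\gamma\|w\|^2,\qquad\text{and hence}\qquad\gamma\|w\|\lesssim\|T_aw\|.
\end{equation}
A smooth homogeneous symbol of degree one that is purely imaginary at $\gamma=0$ has $\Re a=\gamma e$ by Taylor's formula, with $e=\Re\p_\gamma a$ at $\gamma=0$.

\subsection{The system in a moving frame}
Fix a side. Let $\mathbf s=(1,\p_1\Phi)/\langle\p_1\Phi\rangle$ and $\nu=\pm(-\p_1\Phi,1)/\langle\p_1\Phi\rangle$, where $\langle z\rangle=\sqrt{1+z^2}$ and the sign is that of $\p_2\Phi$. Define
\begin{gather*}
W=e^{-\gamma t}\big(c\dot\rho/\rho,\ \dot\bu\cdot\nu,\ \dot\F_1\cdot\nu,\ \dot\F_2\cdot\nu,\ \dot\bu\cdot\mathbf s,\ \dot\F_1\cdot\mathbf s,\ \dot\F_2\cdot\mathbf s\big)^\top,\\
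\kappa=\frac{c\langle\p_1\Phi\rangle}{|\p_2\Phi|},\quad X=\frac{\tau+iv\eta}\kappa,\quad b_j=\frac{F_{1j}}\kappa,\quad d=\frac{c\,\mathbf s_1}\kappa,\quad\beta=\frac{c\,\nu_1}\kappa,\quad\theta=\frac c{\p_2\Phi}.
\end{gather*}
Then $c\,\nu\cdot\nabla^\Phi=\kappa(\p_2+\beta\p_1)$ and $c\,\mathbf s\cdot\nabla^\Phi=\kappa d\,\p_1$. Written in this frame and divided by $\kappa$, the operator \eqref{Lprime} is $A\p_2$, plus a zeroth order term with coefficient $\mathcal C\in W^{1,\infty}(\Omega)$, plus the tangential operator with symbol $\cA=\cA_0+i\beta\eta A$. Here $AW=(W_2,W_1,0,\dots,0)^\top$ and
\[
\cA_0=\begin{pmatrix}
X&0&0&0&id\eta&0&0\\
0&X&-ib_1\eta&-ib_2\eta&0&0&0\\
0&-ib_1\eta&X&0&0&0&0\\
0&-ib_2\eta&0&X&0&0&0\\
id\eta&0&0&0&X&-ib_1\eta&-ib_2\eta\\
0&0&0&0&-ib_1\eta&X&0\\
0&0&0&0&-ib_2\eta&0&X
\end{pmatrix}.
\]
Set $\cL=A\p_2+T_\cA+T_{\mathcal C}$. By (P4), $\cL$ differs from the differential operator by a map that is bounded from $\nn\cdot$ to $\nn\cdot_1$. The differential operator is symmetric hyperbolic, so integration by parts gives, for any $Y\in H^1(\Omega)$,
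\begin{equation}\label{energy}
c_0\gamma\nn Y^2\le\Re\langle Y_1,Y_2\rangle|_{x_2=0}+C\gamma^{-1}\nn{\cL Y}^2 .
\end{equation}

Let $f=e^{-\gamma t}L'\dot V$ and $g=e^{-\gamma t}B'(\dot V,\psi)$, both sides included. The two basic quantities of the proof are
\[
y=\big(\Lambda(e^{-\gamma t}\psi),\ W_1^r|_{x_2=0}\big)^\top,\qquad \cR=\|y\|+\|g\|_1+\gamma^{-1/2}\nn f_1 .
\]
By \eqref{Bprime} and (P4), on either side,
\begin{equation}\label{bc}
W_1=y_2+O_1(\cR),\qquad W_2=T_{\theta X/\Lambda}\,y_1+O_1(\cR)\qquad\text{at }x_2=0 .
\end{equation}
Also by \eqref{Bprime}, the traces of $W_1,\dots,W_4$ are $O_0(\|y\|+\|g\|)$. Since $\nn{\cL W}_1\lesssim\nn f_1+\nn W$, taking $Y=W$ in \eqref{energy} yields
\begin{equation}\label{basic}
\begin{gathered}
\gamma^{1/2}\nn W+\|(W_1,\dots,W_4)|_{x_2=0}\|\lesssim\|y\|+\cR/\gamma\lesssim\cR,\\
\nn{\cL W}_s\lesssim\gamma^{s-1/2}\cR\qquad(s\le1).
\end{gathered}
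\end{equation}
Therefore Theorem \ref{main} follows once we prove
\begin{equation}\label{goal}
\|y\|\lesssim\cR/\gamma .
\end{equation}
Indeed, for large $\gamma$ this gives $\cR\lesssim\|g\|_1+\gamma^{-1/2}\nn f_1$, and the left side of \eqref{est} is $\lesssim\cR^2/\gamma^2$ by \eqref{basic}.

\section{Microlocalization}\label{micro}

Let $\Sigma=\{\Lambda=1,\ \gamma\ge0\}$, and identify subsets of $\Sigma$ with cones. A \emph{cut-off} is a smooth function $\Sigma\to[0,1]$, extended with degree zero. All cut-offs are independent of $x$ and are chosen in terms of the constant state, before $K$.

A homogeneous symbol $a$ that depends smoothly on $(U,\nabla\Phi)$ and on the frequency has regularity $2$, and $\p_2a$ has regularity $1$. If its degree is zero, then (P1) allows us to freeze the coefficients:
\begin{equation}\label{freeze}
\|T_aw-\bar aw\|\lesssim K\|w\|.
\end{equation}

\subsection{Poles and acoustic modes}
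On a fixed side put
\[
\sigma=X^2+(b_1^2+b_2^2)\eta^2,\qquad a^2=b_1^2+b_2^2+d^2,\qquad\omega=\sqrt{X^2+a^2\eta^2},
\]
where $\Re\omega>0$ for $\gamma>0$, and $\omega$ is extended by continuity to $\gamma=0$. There it is real if $|X|\le a|\eta|$, and equals $X(1-a^2\eta^2/|X|^2)^{1/2}$ otherwise. It is holomorphic in $\tau$ except at the \emph{glancing} points, where $\gamma=0$ and $|X|=a|\eta|$. Define
\[
\cE=\Sigma\setminus\{\gamma=0,\ |\bar X|\ge\bar a|\eta|\},\qquad
\cH=\Sigma\setminus\{\gamma=0,\ |\bar X|\le\bar a|\eta|\},\qquad
\cP=\{\bar X\bar\sigma=0\}.
\]
The set $\cP$ of \emph{poles} is finite, contained in $\cE$, and disjoint from $\cH$.

Let $S$ be a compact subset of $\cE$ or of $\cH$. Let $\tilde\chi$ be a cut-off supported in the same region and equal to $1$ near $S$, and let $K$ be small. We extend $\omega$ from a neighborhood of $S$ as follows.
\begin{itemize}
\item If $S\subset\cE$, we use $\tilde\chi\omega+(1-\tilde\chi)\Lambda$. This symbol has real part $\gtrsim\Lambda$ and is real at $\gamma=0$.
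\item If $S\subset\cH$, we use $\tilde\chi\omega+(1-\tilde\chi)\gamma$. This symbol is dissipative, because on $\supp\tilde\chi\cap\{\gamma=0\}$ the root $\omega$ is imaginary and $\p_\tau\omega=X/(\kappa\omega)>0$.
\end{itemize}
The extension is still written $\omega$. By (P1), it does not affect the action on functions with spectrum in $S$.

For a symbol $\lambda$ of degree one, introduce the rows
\begin{align*}
\ell_\lambda&=\Lambda^{-2}\big(\sigma,\ -\lambda X,\ -i\lambda b_1\eta,\ -i\lambda b_2\eta,\ -id\eta X,\ db_1\eta^2,\ db_2\eta^2\big),\\
k&=\Lambda^{-2}\big(0,\ X,\ ib_1\eta,\ ib_2\eta,\ 0,\ 0,\ 0\big).
\end{align*}
They are regular at the poles. Direct multiplication gives $\ell_\lambda AW=\Lambda^{-2}(\sigma W_2-\lambda XW_1)$, $kAW=\Lambda^{-2}XW_1$, and
\begin{equation}\label{alg}
\ell_\lambda\cA_0=-\lambda\,\ell_\lambda A+(X^2+a^2\eta^2-\lambda^2)\,kA,\qquad k\cA_0=\ell_\lambda A+\lambda\,kA .
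\end{equation}
We call $\ell_\omega AW$ the \emph{outgoing mode}. To express its trace through $y$, set
\[
m_\lambda=\big(\theta\sigma/\Lambda^2,\ -\lambda/\Lambda\big),\qquad m=m_\omega .
\]
By \eqref{bc} and (P2), for any cut-off $\chi$,
\begin{equation}\label{trace}
\Lambda T_{\ell_\lambda A}\chi W|_{x_2=0}=T_XT_{m_\lambda}\chi y+O_0(\cR).
\end{equation}
We also record that the lower right $5\times5$ block of $\cA_0$ has determinant $X^3\sigma$.

\subsection{Roots of the Lopatinskii determinant}
Let $M$ be the $2\times2$ matrix with rows $m^r$ and $m^l$, evaluated at $x_2=0$. Then
\[
\det M=-\Lambda^{-3}\Delta,\qquad\Delta=\theta^r\sigma^r\omega^l-\theta^l\sigma^l\omega^r .
\]
At the constant state $\theta=\pm\bar c$ and $\sigma=\omega^2-\eta^2$, so
\[
\bar\Delta=\bar c\,(\bar\omega^r+\bar\omega^l)(\bar\omega^r\bar\omega^l-\eta^2).
\]

\begin{Lemma}\label{roots}
Apart from the glancing points when $\bar v=0$, the zeros of $\bar\Delta$ in $\Sigma$ are finite in number, lie on $\gamma=0$, are simple in $\tau$, and satisfy $\bar X^r\bar X^l\ne0$. They belong to $\cH^r\cap\cH^l$ in case {\rm(i)} and to $\cE^r\cap\cE^l$ in case {\rm(ii)}. Near each of them, for small $K$, a constant multiple of $\Lambda\det M$ agrees with a dissipative symbol.
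\end{Lemma}

\begin{proof}
We work at the constant state and drop the bars. There is no zero with $\eta=0$. Write $\tau=ics\eta$ and $w=\bar v/c$, so that $(\omega^{r,l})^2=(a^2-(s\pm w)^2)\eta^2$. The hypotheses read
\[
{\rm(i)}\ \ w^2>a^2+1,\qquad{\rm(ii)}\ \ w^2<a^2-1\ \text{ and }\ a^2(a^2-4w^2)\ne1 .
\]

If $\omega^r+\omega^l=0$, then $\gamma=0$, both roots are imaginary, and $sw=0$. For $w=0$ this is a glancing point. For $w\neq0$ we get $s=0$ and $w^2\ge a^2$. So we are in case (i), the point lies in $\cH^r\cap\cH^l$, and $\p_\tau(\omega^r+\omega^l)>0$.

If $\omega^r\omega^l=\eta^2$, then $s$ is a root of
\[
Q(s)=\eta^{-4}(\omega^r\omega^l)^2-1=(s^2-a^2-w^2)^2-4a^2w^2-1 .
\]
Since $Q(0)=(a^2-w^2)^2-1>0$, the four roots of $Q$ are real, simple and nonzero. In particular the two factors of $\Delta$ have no common zero. As $s$ is real, there are two possibilities. Either $\omega^r$ and $\omega^l$ are both real, so that $|s\pm w|<a$, which forces case (ii). Or they are imaginary with opposite signs, so that $s\pm w$ have opposite signs and moduli larger than $a$, which forces case (i). Next, $X^rX^l=0$ means $s=\pm w$. This is impossible in $\cH^r\cap\cH^l$, and in case (ii) it is excluded by $Q(\pm w)=a^2(a^2-4w^2)-1\ne0$.

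Now let the coefficients vary, and let $\zeta_0$ be one of these zeros. For $\gamma=0$ and near $\zeta_0$, the function $\Delta$ is imaginary in case (i) and real in case (ii). Hence $\Lambda^{-2}\Delta/\p_\tau\bar\Delta(\zeta_0)$ is imaginary at $\gamma=0$, and its $\gamma$-derivative is close to $1$. Extending it as we did $\omega$ in $\cH$ gives a dissipative symbol.
\end{proof}

\section{Estimates in Each Case}\label{cases}

Throughout this section we work on one side of the sheet.

\subsection{Case 1 -- points in $\cE$}
This case contains all the poles, and the roots under (ii).

\begin{Lemma}\label{ell}
If $\chi$ is a cut-off supported in $\cE$ and $K$ is small, then $\|T_XT_m\chi y\|\lesssim\cR$.
\end{Lemma}

\begin{proof}
Choose a compact set $S\subset\cE$ containing the supports of the cut-offs used below, and extend $\omega$ from $S$.

\emph{Step 1: the two modes.} Let $Y$ have spectrum in $S$, and put $q=T_{\ell_\omega A}Y$ and $q'=T_{\ell_{-\omega}A}Y$. Applying $T_{\ell_{\pm\omega}}$ to $\cL Y$ and using \eqref{alg}, we see that
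\[
\p_2q-T_{\omega-i\beta\eta}\,q\qquad\text{and}\qquad\p_2q'+T_{\omega+i\beta\eta}\,q'
\]
are $O_0(\|\cL Y\|+\|Y\|)$. Pair them with $\Lambda q$ and $\Lambda q'$, use (P3), and integrate in $x_2$. This gives
\begin{align}
\|q|_{x_2=0}\|_{1/2}+\nn q_1&\lesssim\nn{\cL Y}+\nn Y,\label{out}\\
\nn{q'}_1&\lesssim\nn{\cL Y}+\nn Y+\|AY|_{x_2=0}\|_{1/2}.\label{in}
\end{align}

\emph{Step 2: a commutator.} Let $\chi_1$ be a cut-off supported in $\cE\setminus\cP$, and take $Y=\Lambda^{-1/2}\chi_1W$. Near $\supp\chi_1$, the rows $\ell_{\pm\omega}A$ and the last five rows of $\cA/\Lambda$ form a block triangular matrix that is invertible, since $X\sigma\omega\ne0$. The last five components of $\cL Y$ contain no $\p_2$. Hence $\nn Y_1\lesssim\nn q_1+\nn{q'}_1+\nn{\cL Y}+\nn Y$. By \eqref{out}, \eqref{in} and \eqref{basic}, we get $\nn{\chi_1W}_{1/2}\lesssim\cR$.

Now let $\chi$ be any cut-off whose derivatives are supported in $\cE\setminus\cP$, and take $\chi_1=1$ on their support. By (P2), $[\cL,\Lambda^{1/2}\chi]$ equals $T_{i\p_\xi(\Lambda^{1/2}\chi)\cdot\p_x\cA}$ up to order $-1/2$. So it maps $W$ to a term bounded by $\nn{\chi W}_{1/2}+\nn{\chi_1W}_{1/2}+\nn W$. With \eqref{basic} this proves
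\begin{equation}\label{comm}
\nn{\cL Y}\lesssim\nn Y+\cR\qquad\text{for }Y=\Lambda^{1/2}\chi W .
\end{equation}

\emph{Step 3: the flux.} It suffices to prove the lemma when $\chi=1$ near $\cP$. Indeed, we may replace $\chi$ by a larger cut-off and afterwards commute the original one through, at the cost of $O_0(\|y\|)$. Let $Y=\Lambda^{1/2}\chi W$ and $n=T_m\chi y$. By \eqref{trace}, \eqref{out} and \eqref{comm},
\begin{equation}\label{Xn}
\|T_Xn\|\lesssim\nn Y+\cR .
\end{equation}
It remains to show that $\nn Y\lesssim\cR$. At $x_2=0$, \eqref{bc} and the definition of $m$ give
\[
\Lambda\chi W_2=T_{\theta X}\chi y_1+O_0(\cR),\qquad
\chi W_1=T_{\theta\sigma/(\Lambda\omega)}\chi y_1-T_{\Lambda/\omega}\,n+O_1(\cR).
\]
Consequently
\[
\langle Y_1,Y_2\rangle|_{x_2=0}=\langle T_{\theta^2X^*\sigma/(\Lambda\omega)}\chi y_1,\chi y_1\rangle-\langle T_{\theta\Lambda/\omega}T_{X^*}n,\chi y_1\rangle+O(\cR^2).
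\]
The symbol in the first term is imaginary at $\gamma=0$, so by \eqref{real} this term has real part $O(\gamma\cR^2)$. Since $X^*=2\gamma/\kappa-X$, the second term is $O(\gamma\cR^2+\cR\|T_Xn\|)$. Now \eqref{energy}, \eqref{comm} and \eqref{Xn} give
\[
\gamma\nn Y^2\lesssim\gamma\cR^2+\cR\nn Y+\gamma^{-1}\nn Y^2 ,
\]
and therefore $\nn Y\lesssim\cR$.
\end{proof}

\subsection{Case 2 -- all points, without gain of regularity}
In the next lemma $\bar m$ is a bounded Fourier multiplier. It is not smooth at the glancing points, and it is used only through Plancherel's theorem.

\begin{Lemma}\label{rough}
Let $0<\e<1/2$. If $K$ is small in terms of $\e$, then
\[
\|\bar my\|\le C\e\|y\|+C_\e\cR/\gamma ,
\]
where $C$ is independent of $\e$.
\end{Lemma}

\begin{proof}
Let $\lambda=\sqrt{X^2+(a^2-\e^2)\eta^2}$ be defined like $\omega$. The set
\[
\{\gamma=0,\ |\bar X|^2\le(\bar a^2-\e^2)\eta^2\}\cup\{|\bar X|\le|\eta|/2\}
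\]
is a compact subset of $\cE$. Choose a cut-off $\chi$ that vanishes near this set, with $1-\chi$ supported in $\cE$. Since $X$ is dissipative, Lemma \ref{ell}, \eqref{diss} and \eqref{freeze} give
\begin{equation}\label{r1}
\|\bar m(1-\chi)y\|\le C_\e K\|y\|+C_\e\cR/\gamma .
\end{equation}

The support of $\chi$ lies in the region $\cH$ associated with $\lambda$, so $\lambda$ extends from it to a dissipative symbol. Put $q=T_{\ell_\lambda A}\chi W$ and $z=\e T_{\eta kA}\chi W$. Apply $T_{\ell_\lambda}$ and $\e T_{\eta k}$ to $\cL\chi W$. By \eqref{alg},
\[
\p_2q=T_{\lambda-i\beta\eta}\,q-\e\eta z+F_1,\qquad
\p_2z=-T_{\lambda+i\beta\eta}\,z-\e\eta q+F_2,
\]
where $\nn{F_j}\le C_\e(\nn{\cL W}+\nn W)\le C_\e\gamma^{-1/2}\cR$. The multiplier $\eta$ is self-adjoint, so the coupling terms cancel in the derivative of $\|q\|^2-\|z\|^2$. By \eqref{diss} and Young's inequality,
\[
\p_2\big(\|q\|^2-\|z\|^2\big)\ge-C_\e\gamma^{-1}\big(\|F_1\|^2+\|F_2\|^2\big).
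\]
Integrating in $x_2$ and using \eqref{basic}, we obtain
\[
\|q|_{x_2=0}\|\le\|z|_{x_2=0}\|+C_\e\cR/\gamma\le C\e\|y\|+C_\e\cR/\gamma .
\]
By \eqref{trace} and \eqref{freeze}, it follows that
\begin{equation}\label{r2}
\|\Lambda^{-1}\bar X\bar m_\lambda\chi y\|\le(C\e+C_\e K)\|y\|+C_\e\cR/\gamma .
\end{equation}
On $\supp\chi$ we have $|\bar X|\gtrsim\Lambda$, uniformly in $\e$. Moreover $\bar\omega$ and $\bar\lambda$ lie in the same closed quadrant, so $|\bar\omega-\bar\lambda|^2\le|\bar\omega^2-\bar\lambda^2|=\e^2\eta^2$, and thus $|\bar m-\bar m_\lambda|\le\e$. The lemma follows from \eqref{r1} and \eqref{r2} once $C_\e K\le\e$.
\end{proof}

\subsection{Case 3 -- points in $\cH$}
This case is needed only for the roots under (i). At those roots $\Re\omega$ is comparable to $\gamma$, so the lower bound by $\Lambda$ used in \cite[Section 5.2]{CHW} is not available. We use instead a cut-off that widens as $x_2$ increases.

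\begin{Lemma}\label{hyp}
Let $\chi$ be a cut-off supported in $\cH$, and let the background be constant for $x_2\ge R$. If $K$ and $KR$ are small, then $\|T_XT_m\chi y\|\lesssim\cR$.
\end{Lemma}

\begin{proof}
Choose a cut-off $\vartheta$ with $\vartheta=1$ on $\supp\chi$ and $S=\supp\vartheta\subset\cH$. Extend $\omega$ from $S$, and write $\ell=\ell_\omega$, $\mu=\omega-i\beta\eta$ and $\cB=\cA_0+\omega A$. The symbol $\mu$ is dissipative, and $\ell\cB=0$ near $S$.

\emph{Step 1: an equation for the outgoing mode.} Let $\ell'\in\Gamma^{-1}_1$ be a row with $\p_2\ell'\in\Gamma^{-1}_0$, and let $\mu'\in\Gamma^0_1$ be a scalar. By (P2), up to an operator of order $-1$,
\begin{equation}\label{factor}
T_{\ell+\ell'}\cL=(\p_2-T_{\mu+\mu'})T_{(\ell+\ell')A}+T_{\ell\cB}+T_{r+\ell'\cB+\mu'\ell A}.
\end{equation}
Here $r=\ell\,\mathcal C-\p_2\ell A-i\p_\xi\ell\cdot\p_x\cA-i\p_\xi\mu\cdot\p_x\ell A$ belongs to $\Gamma^0_1$, and $\p_2r\in\Gamma^0_0$.

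Near $S$ we have $X\sigma\omega\ne0$. The last five rows of $\cB$ and the row $k\cB=\ell_{-\omega}A$ are then independent, and $\cB=\cB^\top$. So the kernel of $\cB$ is spanned by $\ell^\top$. Also $\ell A\ell^\top=-2\Lambda^{-4}X\sigma\omega\ne0$. It follows that $\cB+\Lambda A\ell^\top\ell A$ is invertible near $S$: multiplying by $\ell$ shows that a null vector $w$ satisfies $\ell Aw=0$, hence $\cB w=0$, hence $w=0$. Near $S$ we take
\[
\ell'=-r\,(\cB+\Lambda A\ell^\top\ell A)^{-1},\qquad\mu'=\Lambda\,\ell'A\ell^\top,
\]
and we extend these by a cut-off. The last two symbols in \eqref{factor} now vanish near $S$. Thus, by (P2), $q=T_{(\ell+\ell')A}W$ satisfies
\begin{equation}\label{qeq}
\Lambda h\,(\p_2-T_{\mu+\mu'})q=O_0(\|\cL W\|_1+\|W\|)
\end{equation}
for every smooth multiplier $h$ of degree zero supported in $S$.

\emph{Step 2: the widening cut-off.} Put
\[
s=\vartheta-\frac12+\frac{\min(x_2,R)}{2R},\qquad h=e^{-1/s},\quad h'=h/s^2,\quad j=h/s,
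\]
with $h=h'=j=0$ where $s\le0$. These three multipliers are smooth in the frequency and supported in $S$. They satisfy $hh'=j^2$ and $\p_\xi h=h'\p_\xi\vartheta$. Let $z=\Lambda hq$. Commuting $\Lambda h$ with $\p_2$ and $T_{\mu+\mu'}$ in \eqref{qeq} gives
\[
\p_2z=T_\mu z+\mathbf 1_{x_2<R}\;h'\Big(\frac1{2R}+T_\varpi\Big)\Lambda q+O_0(\|z\|+\|\cL W\|_1+\|W\|),
\]
where $\varpi=-i\p_\xi\vartheta\cdot\p_x\mu\in\Gamma^0_1$. We used here that $\varpi=0$ for $x_2>R$. The $L^2$ norm of $T_\varpi$ is $O(K)$, so it is at most $1/(4R)$ when $KR$ is small. Since $[j,T_\varpi]\Lambda$ has order zero,
\begin{align*}
\Re\Big\langle h'\Big(\frac1{2R}+T_\varpi\Big)\Lambda q,\,z\Big\rangle
&=\Re\Big\langle j\Big(\frac1{2R}+T_\varpi\Big)\Lambda q,\,j\Lambda q\Big\rangle\\
&\ge\frac1{4R}\|j\Lambda q\|^2-C\|q\|\,\|j\Lambda q\|\ge-C^2R\|q\|^2 .
\end{align*}
Together with \eqref{diss}, this gives $\p_2\|z\|^2\ge-C\gamma^{-1}\|\cL W\|_1^2-C\|W\|^2$, with $C$ now depending on $R$. Integrating and using \eqref{basic}, we find $\|z|_{x_2=0}\|\lesssim\cR$.

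At $x_2=0$ we have $h=e^{-2}$ on $\supp\chi$. Hence $\chi z=e^{-2}\Lambda T_{\ell A}\chi W+O_0(\|AW\|)$ there, and \eqref{trace} completes the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

We must prove \eqref{goal}.

\subsection{The case $\bar v\ne0$}
Choose cut-offs $\chi_1,\dots,\chi_N$ with small disjoint supports, each equal to $1$ near one of the zeros in Lemma \ref{roots}. Put $\chi_0=1-\sum_{i\ge1}\chi_i$.

Fix $i\ge1$. Lemma \ref{hyp} in case (i), or Lemma \ref{ell} in case (ii), applies to $\chi_i$ on both sides. Since $X^{r,l}\ne0$ on $\supp\chi_i$, it gives $\|T_{\Lambda M}\chi_iy\|\lesssim\cR$. Composing with the adjugate of $M$, cut off to a neighborhood of $\supp\chi_i$, we get $\|T_{\Lambda\det M}\chi_iy\|\lesssim\cR$. By Lemma \ref{roots} and \eqref{diss},
\begin{equation}\label{near}
\|\chi_iy\|\lesssim\cR/\gamma .
\end{equation}

On $\supp\chi_0$ the continuous matrix $\bar M$ is invertible. Plancherel's theorem and Lemma \ref{rough} give
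\begin{equation}\label{away}
\|\chi_0y\|\le C\|\bar My\|\le C\e\|y\|+C_\e\cR/\gamma ,
\end{equation}
with $C$ independent of $\e$. Fix $\e$ small, then $K_0$, then $\gamma_0$. Adding \eqref{near} and \eqref{away} proves \eqref{goal}.

\subsection{The case $\bar v=0$}\label{zero}
Condition (ii) also allows $\bar v=0$, although the constant state then has no velocity jump. The two sides share the same sets $\cE$ and $\cP$, and $\bar\Delta$ also vanishes at the glancing points. Add to the family $\chi_i$ a cut-off $\chi$ that equals $1$ near $\Sigma\setminus\cE$ and is supported in $\{\delta\ne0\}\setminus\cP$. The estimates \eqref{near} and \eqref{away} are unchanged, so it suffices to bound $\chi y$ by the right side of \eqref{away}.

Both functions $Y^{r,l}=\Lambda^{1/2}\chi W^{r,l}$ satisfy \eqref{comm}. Let $\varrho=1+O(K)$ be a real symbol of degree zero with $\varrho^2(\delta+v^l\eta)=\delta+v^r\eta$ on $\supp\chi$. Apply \eqref{energy} to $Y^r$ and to $T_\varrho Y^l$. By \eqref{bc} and \eqref{basic}, the two boundary terms add up to
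\[
\Re\langle\chi y_2,\,T_{\theta^rX^r+\varrho^2\theta^lX^l}\,\chi y_1\rangle+O(\cR\|y\|+\cR^2/\gamma).
\]
On $\supp\chi$ the symbol here equals $\gamma(1-\varrho^2)/\langle\p_1\varphi\rangle=O(K\gamma)$. Therefore
\[
\gamma\nn{Y^r}^2+\gamma\nn{Y^l}^2\lesssim K\gamma\|y\|^2+\cR\|y\|+\cR^2/\gamma .
\]
So $\nn{Y^r}\le\e\|y\|+C_\e\cR/\gamma$ if $K$ is small in terms of $\e$. By \eqref{comm},
\[
\|\chi AW^r|_{x_2=0}\|^2\le2\nn{Y^r}\,\nn{A\p_2Y^r}_{-1}\lesssim\big(\nn{Y^r}+\cR/\gamma\big)^2 .
\]
Finally, $X^r\ne0$ on $\supp\chi$, so \eqref{bc} gives $\|\chi y\|\lesssim\|\chi AW^r|_{x_2=0}\|+\cR/\gamma$. This is the required bound, and Theorem \ref{main} is proved. \qed

\appendix
\section{The Size of the Support}

A weak perturbation acting for a long time can send a wave back to the sheet. The amplification at a root \cite{AM,CG} then occurs twice. For a similar accumulation of losses in a strip, see \cite{Ben}.

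\begin{Proposition}\label{counter}
Let $\bar F=0$, $\bar c=1$ and $\bar v>\sqrt2$. For every $K>0$ there is a smooth compactly supported perturbation satisfying \eqref{small} and \eqref{eik} for which \eqref{est} fails, whatever $C_0$ and $\gamma\ge1$ may be.
\end{Proposition}

\begin{proof}
Let $\zeta_1$ be smooth, odd and nondecreasing, and equal to $\sqrt{\bar v^2-1}$ on $[1,\infty)$. For large $T$ put $\zeta(t)=\zeta_1(t/T)$. Define $Z$ by $Z'=-\zeta/\langle\zeta\rangle$ and $Z(\pm T)=3$, so that $Z\ge3$ on $[-T,T]$. We perturb only $v^r$, setting
\[
v^r-\bar v=-\zeta'(t)\,(x_2-Z(t))\qquad\text{for }|x_2-Z(t)|\le1,\ |x_1|\le T^2,
\]
and cutting off within distance $1$ of this set. The perturbation is $O(1/T)$ in $W^{2,\infty}$ and is supported in $\{|t|\le T,\ x_2\ge1\}$. We take $\dot\F_j=0$ throughout.

In the set above, the phase $\phi=x_1+\zeta(t)x_2+\int^t(\langle\zeta\rangle-\bar v-\zeta'Z)$ solves the acoustic eikonal equation $\p_t\phi+v^r\p_1\phi=|\nabla\phi|$. Along its rays $x_2-Z(t)$ is constant. So a thin tube of rays leaves the boundary before $t=-T$ and returns after $t=T$. Both times its tangential frequency is $(\delta,\eta)=(0,1)$, which is a zero of $\bar\Delta$.

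Geometric optics \cite{Lax} provides a wave $e^{in\phi}(a_0+n^{-1}a_1)$, $a_0\neq0$, supported in the tube, whose interior error is $O(1)$ in $L^2(H^1_\gamma)$ as $n\to\infty$. At departure $a_0$ is parallel to $\ell_{-\omega}^\top$, and at return it is parallel to $\ell_\omega^\top$. At the frequency $(0,1)$ we have $X^l=-X^r$, $\omega^l=-\omega^r$ and $\theta^l=-\theta^r$. We can therefore add a wave of the same form leaving the boundary on side $l$, and a front $n^{-1}\alpha(t,x_1)e^{inx_1}$, so that the boundary error at departure is $O(1)$ in $H^1_\gamma$.

It remains to cancel the leading trace $w$ of the returning wave. We solve the constant-coefficient problem by Fourier--Laplace transform, using a multiple of $e^{-\omega x_2}\ell_{-\omega}^\top$ on each side and a front $\psi'$. These modes satisfy $\sigma W_2=\omega XW_1$, and the boundary conditions reduce to
\[
\bar\Delta\,\hat\psi'=\omega^l\,(\sigma^r\hat w_2-\omega^rX^r\hat w_1)/X^r .
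\]
For $\gamma\ge1$ we have $|X|\ge\gamma$ and $\Re\omega\ge\gamma$, and Lemma \ref{roots} gives $|\bar\Delta|\gtrsim\gamma\Lambda^2$. All multipliers are thus holomorphic in $\tau$ and polynomially bounded. By the Paley--Wiener theorem the correction is smooth and supported in $t>T$, so it also solves the variable-coefficient equations.

On the set $|\delta|+|\eta-n|\le C$ we have $|\bar\Delta|\lesssim n^2$. For $C$ large, the right side of the last equation has $L^2$ norm $\gtrsim n^2$ there, because $\ell_\omega A\ell_\omega^\top\ne0$. Hence $\|\psi'\|_{H^1_\gamma}\gtrsim n$, while the right side of \eqref{est} stays bounded.
\end{proof}

\end{document}
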